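# On Exact Sampling with a Fixed Query Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a log-concave distribution can be sampled with no error by an algorithm whose number of queries is bounded in every run. Known polynomial samplers either leave an error $\varepsilon>0$ or have an unbounded random running time. We show that one number, the normalizing constant, removes this trade-off. Given that number, every log-concave distribution can be sampled exactly with a deterministic polynomial number of queries. This covers the uniform distribution on a convex body of known volume. For smooth strongly log-concave targets with condition number $\kappa$, the budget is $\widetilde O(\kappa^4d^2)$. Without the normalizing constant, no finite budget suffices, even in dimension one. For Gaussians, exact sampling takes $\Theta(d)$ queries when the determinant is known, but only $O(\sqrt\kappa\log d)$ when the spectrum is known. Hence no fixed-spectrum family yields a lower bound that grows as $\varepsilon\to0$, which settles the accuracy part of a question of Zhou and Suzuki.

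## 1 Introduction

We consider sampling from $\pi\propto e^{-V}$ on $\mathbb R^d$, given oracle access to a convex potential $V$. An algorithm has a *fixed budget* $T$ if it makes at most $T$ queries in every run. We ask how $T$ must behave as the total variation error $\varepsilon$ tends to zero.

Existing polynomial samplers are of two kinds. High-accuracy samplers have a fixed budget that grows polylogarithmically in $1/\varepsilon$ [CCDR26, CCRZ26]. Exact samplers have no error, but their running time is random and unbounded. Examples are rejection sampling [Dev84], coupling from the past [PW96, MG98], and the fixed-dimensional sampler of [OW26]. Stopping them early brings the error back.

For Gaussians $N(0,A^{-1})$ with $I\preceq A\preceq\kappa I$, the upper bound is $O(\min\{d,\sqrt\kappa\log(d/\varepsilon)\})$ [CDL+24]. Zhou and Suzuki [ZS26a] proved that the growth in $\log(1/\varepsilon)$ is unavoidable until the budget reaches order $d$. They also proved an $\Omega_\delta(\sqrt\kappa\log d)$ bound for a family with a fixed spectrum, and left open whether that family supports a bound that grows as $\varepsilon\to0$. For non-quadratic potentials at constant accuracy and $\kappa=2$, the complexity is subpolynomial in $d$ [OAI26] but not polylogarithmic [ZS26b].

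A Gaussian can be learned completely with $d$ queries, so its complexity eventually stops growing. A general potential cannot be learned with any finite number of queries. This raises the following question.

> *Can a log-concave distribution be sampled exactly with polynomially many queries in every run, and what must the algorithm know in advance?*

### 1.1 Our results

Our main result answers this question for all log-concave targets.

**Theorem 1.1 (Informal; see Theorem 3.1 and Proposition 5.1).** *If $\int e^{-V}$ is known, every log-concave distribution can be sampled exactly with a fixed polynomial budget. For smooth strongly log-concave targets, $\widetilde O(\kappa^4d^2)$ queries suffice. If $\int e^{-V}$ is unknown, no finite budget suffices.*

To our knowledge, no exact sampler with a fixed polynomial budget was known for either class. For a convex body of known volume, the theorem gives an exactly uniform point after polynomially many membership queries in every run. This holds although no deterministic algorithm with such a budget can verify the stated volume, even within an exponential factor [BF87].

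Our second result shows that polynomial dependence on $d$ is necessary, and identifies what removes it for Gaussians.

**Theorem 1.2 (Informal; see Theorems 4.1 and 5.2).** *Exact Gaussian sampling takes $\Theta(d)$ queries for every $\kappa\ge2$, even if $\det A$ is known. If the spectrum of $A$ is known, it takes at most $\sqrt\kappa\log(24d)+2$ queries.*

Table 1 compares the bounds.

**Table 1.** Fixed-budget query bounds.

| Reference | Targets | Known in advance | Error | Queries |
|---|---|---|---|---|
| [CDL+24] | Gaussian | – | $\varepsilon$ | $O(\min\{d,\sqrt\kappa\log\frac d\varepsilon\})$ |
| [ZS26a] | Gaussian | – | $\varepsilon$ | $\Omega(\min\{d,\sqrt\kappa\log(1+\frac d{\sqrt\kappa\varepsilon})\})$ |
| [ZS26a] | Gaussian, $\kappa\le d^{1-\delta}$ | spectrum | $1/10$ | $\Omega_\delta(\sqrt\kappa\log d)$ |
| [CCDR26] | smooth | – | $\varepsilon$ | $\mathrm{poly}(d,\kappa,\log\frac1\varepsilon)$ |
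| Theorem 3.1(a) | smooth | normalization | $0$ | $\widetilde O(\kappa^4d^2)$ |
| Theorem 3.1(b) | log-concave | normalization | $0$ | $\mathrm{poly}(d,\log R)$ |
| Theorem 4.1 | Gaussian | spectrum | $0$ | $O(\sqrt\kappa\log d)$ |
| Proposition 5.1 | smooth | – | $0$ | $\infty$ |
| Theorem 5.2 | Gaussian | normalization | $0$ | $\Theta(d)$ |

**Remark 1.3 (Connection to earlier techniques).** Coalescing random maps come from [PW96, MG98]. Contracting with gradient steps and then merging on a random grid is due to Neal [Nea02]; see also [HJ19]. Lemma 3.3(i) is a leapfrog version of the contraction in [CV22], and smoothing a convex body by a squared distance follows [BDMP17]. Correcting an exponentially rare event by brute force gives exact samplers with small *expected* cost [JVV86, GLMP24]. The new step here is to use the normalizing constant to make that correction with one query. Exact selection between two proposals appears for discrete distributions in [KEB+25]. Our Gaussian lower bound combines the polynomial method [BBC+01] with the low-rank Fourier structure of matrix–vector queries used in [Chi26, ACF+26].

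## 2 Preliminaries

We write $|\cdot|$ for the Euclidean norm and $B$ for the closed unit ball.

**Targets and oracles.** The *smooth class* $\mathcal S(d,\kappa)$ consists of the $1$-strongly convex potentials with $\kappa$-Lipschitz gradient and minimizer $0$. A query returns $(V(x),\nabla V(x))$. For a Gaussian with known normalizing constant, this is equivalent to returning $Ax$.

For $R\ge1$, the *log-concave class* $\mathcal L(d,R)$ consists of the lower semicontinuous convex functions $V:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ with $V(0)<\infty$ and
$$V(x)\le V(0)+d\quad(|x|\le1),\qquad V(x)\ge V(0)+|x|/R-d\quad(x\in\mathbb R^d).$$
A query returns only $V(x)$. After a translation and a scaling, every log-concave density belongs to this class for some $R$. The class includes the uniform distribution on any convex body between $B$ and $RB$.

We call $V$ *normalized* if $\int e^{-V}=1$. Knowing the normalizing constant is equivalent to querying a normalized potential.

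**Randomized algorithms.** We use the model of [ZS26a]. Queries and outputs are Borel functions of a random seed and of earlier answers, and only queries are counted. By stopping an algorithm at its budget, we may assume that the budget is also respected on inputs that violate the promise. A sampler is *exact* if its output has law $\pi$.

**Metropolis moves.** Let $\mu$ have density $e^{-W}\mathbf 1_S$, and let $\xi$ be an auxiliary variable with density $\phi$. Let $(z,\xi)\mapsto(z',\xi')$ be an involution with Jacobian $J$, and let $u$ be uniform on $[0,1]$. Move from $z$ to $z'$ if
$$z'\in S\quad\text{and}\quad u\le J\,e^{W(z)-W(z')}\phi(\xi')/\phi(\xi),$$
and otherwise stay at $z$. This move preserves $\mu$ [Tie98].

**Convex bodies.** We use two consequences of the ellipsoid method [GLS88, Theorems 4.3.2, 4.3.13, 4.4.4 and 4.6.1].

**Fact 2.1.** *Let $C\subset\mathbb R^n$ be a convex body with a membership oracle. Suppose that $C$ contains a known unit ball and lies in the concentric ball of radius $R_0$. Deterministic algorithms can do the following.*

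1. *With $\mathrm{poly}(n,\log R_0)$ queries, find affine coordinates in which $B\subset C\subset2n^2B$.*
2. *With $\mathrm{poly}(n,\log(R_0/\gamma))$ queries, compute to error $\gamma$ the Euclidean projection onto $C$ of any point within distance $4R_0$ of the center.*

## 3 Upper Bound via Coalescence

**Theorem 3.1 (Exact sampling with a fixed budget).**

*(a) There is an exact sampler for the normalized potentials in $\mathcal S(d,\kappa)$ with fixed budget $O(\kappa^4d^2\log^4(2\kappa d))$.*

*(b) There is an exact sampler for the normalized potentials in $\mathcal L(d,R)$ with fixed budget $\mathrm{poly}(d,\log(2R))$.*

We describe the sampler in Section 3.1, state three properties in Section 3.2, and prove the theorem in Section 3.3.

### 3.1 The Sampler

Let $f$ be the target density and let $S$ be a set containing a known point $z_*$. A *coalescing map* with cost $c$ and probability $g\in(0,1)$ is a random map $F_\omega:S\to S$ with three properties.

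- It can be evaluated with $c$ queries for every seed $\omega$.
- It preserves the measure $f\mathbf 1_S$ when averaged over $\omega$.
- It is constant on $S$ whenever $\omega$ lies in an event $G$ of probability $g$.

The law of $\omega$ and the event $G$ must not depend on the oracle. Seeds can therefore be drawn conditionally on $G$, or on its complement, without any queries.

Let $\nu$ be a known probability density and let $M>1$. Put $k=\lceil g^{-1}\log M\rceil$ and $\beta=(1-g)^k\le1/M$. For independent seeds, write $\mathbf F=F_{\omega_k}\circ\dots\circ F_{\omega_1}$. The sampler draws $Y\sim\nu$ and a uniform $u\in[0,1]$, and then acts as follows.

1. If $Y\notin S$ and $u\nu(Y)\le f(Y)$, it returns $Y$.
2. If $Y\in S$ and $u\nu(Y)\le\beta f(Y)$, it draws the seeds conditioned on *none* lying in $G$, and returns $\mathbf F(Y)$.
3. Otherwise, it draws the seeds conditioned on *at least one* lying in $G$, and returns $\mathbf F(z_*)$.

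**The Hamiltonian move.** Our coalescing maps are built from the following move. Fix a potential $U$ on $\mathbb R^n$, a time $t$, and an integer $m$, and put $h=t/m$. Let $\Phi(z,p)$ be the result of $m$ leapfrog steps
$$p\leftarrow p-\tfrac h2\nabla U(z),\qquad z\leftarrow z+hp,\qquad p\leftarrow p-\tfrac h2\nabla U(z).$$
Starting from $z_0\in S$, draw independent $p_1,\dots,p_N\sim N(0,I_n)$ and set $(z_i,p_i')=\Phi(z_{i-1},p_i)$. For a target $e^{-W}\mathbf 1_S$, move to $z_N$ if $z_N\in S$ and a fresh uniform $u$ satisfies $\log u\le\Gamma$, where
$$\Gamma=W(z_0)-W(z_N)+\tfrac12\sum_{i=1}^N\big(|p_i|^2-|p_i'|^2\big).$$
The map $(z_0,p_1,\dots,p_N)\mapsto(z_N,-p_N',\dots,-p_1')$ is an involution, and it preserves volume because each update is a shear. So this is a Metropolis move. It remains one if $\nabla U$ is replaced by any Borel vector field.

### 3.2 Properties of the Construction

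The proofs of the three lemmas are in Appendix A.

**Why the output is exact.** Imagine applying $\mathbf F$ to an exact sample from $S$. That sample matters only if no seed lies in $G$. This event is so rare that one rejection step supplies the sample with the required probability. The probability left for the third branch is then correct because $f$ integrates to one.

**Lemma 3.2 (Exactness).** *Suppose that $\int f=1$, that $f\le\nu$ outside $S$, and that $f\le M\nu$ on $S$. Then the output has density $f$, and the sampler makes at most $kc+O(1)$ queries.*

**Why one event works for every potential.** Since $G$ cannot depend on the oracle, we need estimates that hold for every potential once the momenta are bounded.

**Lemma 3.3 (Leapfrog estimates).** *Let $U$ be $\alpha$-strongly convex with $L$-Lipschitz gradient, and let $Lt^2\le1/2$. Write $(z',p')=\Phi(z,p)$ and $w=|p|+t|\nabla U(z)|$.*

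*(i) For fixed $p$, the map $z\mapsto z'$ is $(1-\alpha t^2/5)$-Lipschitz.*

*(ii) All intermediate positions lie within $2tw$ of $z$, and*
$$\big|z'-z+\tfrac{t^2}2\nabla U(z)\big|\le\tfrac43t|p|+\tfrac16t^2|\nabla U(z)|.$$

*(iii) $\big|U(z')+\tfrac12|p'|^2-U(z)-\tfrac12|p|^2\big|\le w^2/m$.*

Let $w_i=|p_i|+t|\nabla U(z_{i-1})|$. Summing (iii) along the Hamiltonian move gives
$$\Gamma\ge(U-W)(z_N)-(U-W)(z_0)-\frac1m\sum_{i=1}^Nw_i^2.\tag{1}$$

**Why nearby points can be merged.** A Metropolis step on a randomly shifted grid sends a small enough set to one point.

**Lemma 3.4 (Merging).** *Let $F'_\omega:S\to S$ preserve $e^{-W}\mathbf 1_S$ on $\mathbb R^n$ at cost $c$. Write $z_\omega=F'_\omega(z_*)$, fix $\ell>0$, and put $\Delta=\ell/(4n)$. Suppose that the following hold on an event $G'$ that does not depend on the oracle:*

- *$F'_\omega(S)$ lies within distance $\Delta$ of $z_\omega$;*
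- *the ball of radius $\ell\sqrt n$ about $z_\omega$ lies in $S$, and $W$ varies by at most $1$ on it.*

*Then there is a coalescing map with cost $2c+O(1)$ and probability at least $\mathbb P(G')/(2e)$.*

We also use the standard Gaussian tail bound
$$\mathbb P\Big(\max_{i\le N}|p_i|\le\sqrt n+\sqrt{2\log(2N)}\Big)\ge\tfrac12.\tag{2}$$

### 3.3 Proof of Theorem 3.1

#### Part (a)

**The envelope.** Smoothness and normalization give $e^{-V(0)}\le(\kappa/2\pi)^{d/2}$. With $\nu=N(0,2I_d)$ and $M=(2\kappa)^{d/2}$, strong convexity then gives
$$f(x)\le Me^{-|x|^2/4}\nu(x).$$
For a large universal constant $C_0$, set
$$P=C_0\sqrt{d\log(2\kappa)},\qquad D=10\sqrt\kappa\,P,\qquad S=DB,\qquad z_*=0.$$
Since $D^2\ge4\log M$, both envelope conditions of Lemma 3.2 hold.

**The coalescing map.** Use the Hamiltonian move with $U=W=V$ and
$$t^2=\frac1{2\kappa},\quad \ell=\frac1{2\kappa D\sqrt d},\quad\Delta=\frac\ell{4d},\quad N=\Big\lceil10\kappa\log\frac D\Delta\Big\rceil,\quad m=\lceil81N\kappa^2P^2\rceil.$$
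For large $C_0$ we have $P\ge\sqrt d+\sqrt{2\log(2N)}$. By (2), the event $G'=\{\max_i|p_i|\le P,\ u\le1/e\}$ has probability at least $1/(2e)$.

Assume that $G'$ holds. Apply Lemma 3.3(i) to the starting points $z_{i-1}$ and $0$, and apply (ii) at $0$. This gives
$$|z_i|\le(1-t^2/5)|z_{i-1}|+\tfrac43tP.$$
Every centered ball of radius at least $20P/(3t)$ is therefore invariant, and $20P/(3t)\le0.95D$. So all trajectories from $S$ have $z_1,\dots,z_N\in S$, and the trajectory from $0$ ends in $0.95DB$.

It follows that $w_i\le P+t\kappa D\le9\kappa P$. By (1), $\Gamma\ge-1$, so the move is accepted from every starting point. By Lemma 3.3(i), all endpoints lie within $De^{-N/(10\kappa)}\le\Delta$ of the endpoint from $0$. The ball of radius $\ell\sqrt d=1/(2\kappa D)$ about that endpoint lies in $S$, where $|\nabla V|\le\kappa D$. Lemma 3.4 thus gives a coalescing map with constant probability and cost $O(Nm)$.

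**Bounding the budget.** We have $k=O(d\log(2\kappa))$ and $Nm=O(\kappa^4d\log^3(2\kappa d))$. Lemma 3.2 proves (a).

#### Part (b)

**Lifting to a convex body.** Let $n=d+1$ and define
$$E=\{(x,y):y\ge V(x)-V(0)+d\},\qquad f(x,y)=e^{d-V(0)-y}\,\mathbf 1_E(x,y).$$
The $x$-marginal of $f$ is $e^{-V}$, so it suffices to sample from $f$. The set $E$ lies in the cone $\{|x|\le Ry\}$. Normalization gives $e^{-V(0)-d}\operatorname{vol}(B)\le1$, where $B$ is the unit ball of $\mathbb R^d$.

Let $\nu$ be the probability density proportional to $e^{-y/2}$ on the cone. Its normalizing constant is $\operatorname{vol}(B)R^dd!\,2^{d+1}$. Hence
$$f\le Me^{-y/2}\nu,\qquad M=e^{2d}R^dd!\,2^{d+1}.$$
Put $T=\lceil2\log M\rceil$ and $S=C=E\cap\{y\le T\}$. Both envelope conditions of Lemma 3.2 hold.

The body $C$ contains the unit ball about $(0,2d+1)$ and has diameter at most $2(R+1)T$. One evaluation of $V$ decides membership in $C$. By Fact 2.1, we may pass to coordinates in which
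$$B\subset C\subset DB,\qquad D=\max\{2n^2,T\}.$$
In these coordinates, the target on $C$ is proportional to $e^{-W}$ with $W(z)=\langle\theta,z\rangle$. Since $y$ varies by at most $T$ on $C$, we have $|\theta|\le D$. Take $z_*=0$. It remains to build a coalescing map with constant probability and cost $\mathrm{poly}(D)$.

**Moving away from the boundary.** Let $\eta=1/(4D^2)$ and $C'=(1-\eta)C$. Convexity gives $C'+\eta B\subset C$.

The first move uses a fair coin to propose $(1-\eta)z$ or $z/(1-\eta)$, with Jacobian $(1-\eta)^{\pm n}$. The shrinking proposal always lies in $C$, and its Metropolis ratio is at least $(1-n\eta)e^{-\eta D^2}\ge1/2$. So on a known event of probability $1/4$, this move sends all of $C$ into $C'$ and fixes $0$.

**Contracting the body.** The second move is the Hamiltonian move with
$$U(z)=W(z)+\frac{|z|^2}{2D^2}+\frac{\operatorname{dist}(z,C')^2}{2s},\qquad s=D^{-a}.$$
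This potential has $\alpha=D^{-2}$ and $L\le2/s$. Set
$$t^2=\frac s4,\quad\ell=\frac\eta{4\sqrt n},\quad\Delta=\frac\ell{4n},\quad N=\Big\lceil\frac{5D^2}{t^2}\log\frac{2D}\Delta\Big\rceil,\quad P=\sqrt n+\sqrt{2\log(2N)}.$$
Choose the universal constant $a$ large enough that
$$16(tP+t^2D)\le\eta/4.\tag{3}$$
This is possible because $t=D^{-a/2}/2$, while $P\le\sqrt D+O(\sqrt{a\log D})$. Finally, set $m=\lceil N(P+t/s+2tD)^2\rceil$.

We first analyze the move with exact gradients. Suppose that $z_0\in C'$ and $\max_i|p_i|\le P$. Write $b_i=\operatorname{dist}(z_i,C')$, and let $\Pi$ be the projection onto $C'$. If $b_i\le1$, then
$$\nabla U(z_i)=\frac{z_i-\Pi z_i}s+v_i,\qquad|v_i|\le2D.$$
The point $z_i-\frac{t^2}{2s}(z_i-\Pi z_i)$ is at distance $\frac78b_i$ from $C'$. Lemma 3.3(ii) therefore gives
$$b_{i+1}\le\tfrac78b_i+t^2D+\tfrac43tP+\tfrac1{24}b_i+\tfrac13t^2D=\tfrac{11}{12}b_i+\tfrac43(tP+t^2D).$$
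By (3) and induction, $b_i\le\eta/4$ for all $i$. By Lemma 3.3(ii), all intermediate positions lie in $2DB$.

Next, $w_i\le P+t/s+2tD$. The function $U-W$ is nonnegative, and it is at most $1/2$ on $C'$. So (1) gives $\Gamma\ge-3/2$. By Lemma 3.3(i), $z_N$ lies within $\Delta/2$ of the endpoint of the trajectory from $0$.

**Replacing the gradient.** By Fact 2.1, we can compute a deterministic vector field within $\gamma$ of $\nabla U$ on $3DB$. We set the field to zero elsewhere. Using this field keeps the move exactly invariant.

There are $Nm=\mathrm{poly}(D)$ leapfrog steps, and each exact step has Lipschitz constant $\mathrm{poly}(D)$. By induction over these steps, a suitable $\gamma=e^{-\mathrm{poly}(D)}$ keeps the perturbed trajectories in $3DB$, changes each endpoint by at most $\Delta/4$, and changes $\Gamma$ by at most $1/2$. Each evaluation of the field costs $\mathrm{poly}(D)$ queries.

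**Merging.** Let $G'$ be the event that the first move shrinks as above, that $\max_i|p_i|\le P$, and that the uniform variable of the second move is at most $e^{-2}$. By (2), $\mathbb P(G')\ge1/(8e^2)$.

On $G'$, every endpoint lies within $\eta/2$ of $C'$, hence in $C$, and is accepted. All endpoints lie within $\Delta$ of the image of $0$. The ball of radius $\ell\sqrt n=\eta/4$ about that image lies in $C$, and $W$ varies on it by at most $D\eta/2\le1$. Lemma 3.4 gives the required coalescing map.

Since $k=O(\log M)=O(D)$ and $D=\mathrm{poly}(d,\log(2R))$, Lemma 3.2 proves (b). ∎

## 4 Upper Bound via a Known Spectrum

**Theorem 4.1 (Exact Gaussian sampling).** *Let $\kappa\ge2$ and $I\preceq A\preceq\kappa I$. If the eigenvalues of $A$ are known with their multiplicities, then $N(0,A^{-1})$ can be sampled exactly with fixed budget $\sqrt\kappa\log(24d)+2$.*

Fix $\delta\in(0,1)$, and let $2\le\kappa\le d^{1-\delta}$ with $d$ large. The fixed-spectrum family of [ZS26a] requires $\Omega_\delta(\sqrt\kappa\log d)$ queries at error $1/10$. Its complexity is therefore $\Theta_\delta(\sqrt\kappa\log d)$ for every $\varepsilon\in[0,1/10]$.

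### 4.1 Proof of Theorem 4.1

**A polynomial preconditioner.** Put $m=\lceil\frac12\sqrt\kappa\log(24d)\rceil$. Let $r$ be the degree-$m$ Chebyshev polynomial of $[1,\kappa]$, scaled so that $r(0)=1$. Then $r\ge1$ on $(-\infty,0]$, and $|r|\le2e^{-2m/\sqrt\kappa}\le1/(12d)$ on $[1,\kappa]$. Define
$$p(\lambda)=\frac1\pi\int_0^\infty\Big(1-\frac{r(\lambda)}{r(-y)}\Big)\frac{dy}{(\lambda+y)\sqrt y}.$$
This is a polynomial of degree at most $m-1$. Since $\frac1\pi\int_0^\infty\frac{dy}{(\lambda+y)\sqrt y}=\lambda^{-1/2}$, we have $|1-\sqrt\lambda\,p(\lambda)|\le|r(\lambda)|$. So the eigenvalues of $H=p(A)Ap(A)$ lie within $1/(4d)$ of $1$. The spectrum of $A$ determines $\det H$.

**Selecting a direction.** If $Y\sim N(0,H^{-1})$, its direction $\theta$ has density
$$\rho(\theta)=\sqrt{\det H}\,(\theta^\top H\theta)^{-d/2}$$
with respect to the uniform law on the sphere. Given $\theta$, the variable $|Y|^2\theta^\top H\theta$ has law $\chi^2_d$. The eigenvalue bounds give $e^{-4/15}\le\rho\le e^{4/15}$.

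Draw independent uniform directions $\theta_1,\theta_2$. Compute $y_i=p(A)\theta_i$ and $Ay_i$, using at most $2m$ queries in total. These vectors determine $\theta_i^\top H\theta_i=y_i^\top Ay_i$, and hence $\rho(\theta_i)$.

Choose $I=1$ with probability $\frac12(1+\rho(\theta_1)-\rho(\theta_2))$, which lies in $[0,1]$, and choose $I=2$ otherwise. By symmetry, $\theta_I$ has density
$$1+\rho(\theta)-\mathbb E\rho(\theta_2)=\rho(\theta).$$

**The output.** Draw an independent $\xi\sim\chi_d^2$ and return $y_I\sqrt{\xi/(y_I^\top Ay_I)}$. This vector equals $p(A)Y$ with $Y\sim N(0,H^{-1})$, so its law is $N(0,A^{-1})$. ∎

## 5 Lower Bounds via Polynomial Identities

We first show that normalization cannot be dropped from Theorem 3.1.

**Proposition 5.1 (Normalization is necessary).** *For $d\ge1$ and $\kappa\ge2$, no exact sampler for all of $\mathcal S(d,\kappa)$ has a finite fixed budget.*

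*Proof.* Suppose that the budget is $q$. Choose nonzero smooth functions $\varphi_0,\dots,\varphi_q\ge0$ with disjoint supports in $(0,1)$ and $|\varphi_i''|\le1/2$. For $\sigma\in\{0,1\}^{q+1}$, the potential
$$V_\sigma(x)=\tfrac34|x|^2-\sum_i\sigma_i\varphi_i(x_1)$$
belongs to $\mathcal S(d,2)$. Each query depends on at most one bit of $\sigma$. So the probability that the output has negative first coordinate is a multilinear polynomial in $\sigma$ of degree at most $q$.

Under the target, this probability is
$$\frac c{Z_0+\sum_i\sigma_ia_i}=c\int_0^\infty e^{-yZ_0}\prod_ie^{-y\sigma_ia_i}\,dy$$
for positive constants $c,Z_0,a_i$. Its coefficient of $\sigma_0\cdots\sigma_q$ is $c\int_0^\infty e^{-yZ_0}\prod_i(e^{-ya_i}-1)\,dy$, which is nonzero. This is a contradiction. ∎

Even with normalization, the budget must be at least linear in the dimension.

**Theorem 5.2 (Known determinant).** *There is a universal $c>0$ such that the following holds for all large $d$. Every exact sampler for $N(0,A^{-1})$ over $I\preceq A\preceq2I$ has budget at least $cd$, even if it is given $\det A$.*

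The bound is tight, since $d$ queries reveal $A$.

### 5.1 The Hard Family

Set
$$K=\lfloor d/5\rfloor,\qquad k=\lfloor K/4\rfloor,\qquad n=2K+1-k,\qquad\zeta=2^{1/(2K)}.$$
For integers $|j|\le K$, let $\lambda_j=\sqrt2\,\zeta^j\in[1,2]$.

Let $J=(j_1,\dots,j_k)$ be a tuple of distinct indices. Let $H_J$ be a Haar unitary conjugate of the $n\times n$ diagonal matrix with entries $\lambda_j$, $j\notin J$. Regard $H_J$ as a real symmetric matrix on $\mathbb R^{2n}=\mathbb C^n$, which doubles every multiplicity, and set
$$A_J=H_J\oplus I_{d-2n}.$$
All tuples with $\sum_ij_i=0$ give the same value of $\det A_J$.

### 5.2 Properties of the Hard Family

**Why the output depends polynomially on the deleted eigenvalues.** An algorithm with $q$ queries sees only Fourier modes of rank at most $2q$. After Haar averaging, each such mode is a polynomial in the deleted eigenvalues. The proof is in Appendix B.

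**Lemma 5.3 (Eigenvalue deletion).** *Fix a randomized algorithm with budget $q$ and a bounded real Borel function $\psi$ of its output. There is a polynomial $F$, of degree at most $2q$ in each of $k$ variables, such that the expectation of $\psi$ on input $A_J$ is $F(\zeta^{j_1},\dots,\zeta^{j_k})$ for every $J$.*

### 5.3 Proof of Theorem 5.2

We may assume that $1\le q\le K/8$. Give the sampler the common determinant of the instances with $\sum_ij_i=0$, and run it on *every* $A_J$.

Let $s=1/(2K+1)$ and $\psi(X)=\exp(-s|X'|^2/2)$, where $X'$ is the $\mathbb R^{2n}$ block of $X$. Let $F$ be given by Lemma 5.3. Then $0\le F\le1$ at every tuple $J$.

**The identity forced by exactness.** Put $s'=s/\sqrt2$ and $Z=\prod_{|j|\le K}(1+s/\lambda_j)^{-1}\ge1/e$. Under the target, $\psi$ has mean $Z\prod_i(1+s/\lambda_{j_i})$. If $\sum_ij_i=0$, the numbers $x_i=\zeta^{j_i}$ have product one, so exactness gives
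$$F(x)=Z\prod_{i=1}^k(x_i+s').\tag{4}$$

**Extending the identity.** Define
$$Q(x)=\Big(F(x)-Z\prod_i(x_i+s')\Big)\prod_{i<l}(x_i-x_l).$$
This polynomial has degree at most $2q+k\le K/2$ in each variable. It vanishes at $(\zeta^{j_i})_i$ whenever $|j_i|\le K$ and $\sum_ij_i=0$, including when indices repeat.

Substitute $x_i=u_i/u_{i-1}$ with $u_0=u_k=1$. The result is a Laurent polynomial in $u_1,\dots,u_{k-1}$ with all exponents in $[-K/2,K/2]$. It vanishes on the grid $\{1,\zeta,\dots,\zeta^K\}^{k-1}$, so it vanishes identically. Thus (4) holds for all distinct positive reals $x_1,\dots,x_k$ with product one.

**Bounding the query budget.** Fix $x_2,\dots,x_k$ to be $\zeta^K,\dots,\zeta^{K-k+2}$. Each of these is at least $2^{1/4}$. Let $x_*=1/(x_2\cdots x_k)\in(0,1)$, and let $P(x)=F(x,x_2,\dots,x_k)$. By (4),
$$P(x_*)\ge Zs'x_2\cdots x_k\ge\frac{2^{(k-1)/4}}{4(2K+1)}.$$

On the other hand, $P$ has degree at most $2q$, and $|P(\zeta^j)|\le1$ for $-K\le j\le0$. Interpolate $P$ at the $2q+1$ nodes $\zeta^{-a\lfloor K/(2q)\rfloor}$, $0\le a\le2q$. They lie in $[2^{-1/2},1]$, and their gaps are at least $1/(20q)$. The Lagrange formula gives
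$$|P(x_*)|\le\sum_{a=0}^{2q}\frac{(20q)^{2q}}{a!\,(2q-a)!}=\frac{(40q)^{2q}}{(2q)!}\le(20e)^{2q}.$$
Comparing the two bounds yields $q=\Omega(k)=\Omega(d)$. ∎

### 5.4 Limitations of the Analysis

**Limitation on the exponents.** For normalized potentials at constant $\kappa\ge2$, we prove only that the complexity lies between $\Omega(d)$ and $\widetilde O(d^2)$. The polynomial in Theorem 3.1(b) is large. Theorem 4.1 is known to be tight only for $\kappa\le d^{1-\delta}$.

**Limitation on the model.** Exactness refers to the real-number query model of Section 2, and it requires the exact normalizing constant. We make no claim about bit complexity.

## 6 Conclusion

The normalizing constant separates two regimes of exact log-concave sampling. Without it, no finite budget suffices. With it, a polynomial budget suffices for every log-concave target, and a linear budget is necessary already for Gaussians. Knowing the spectrum reduces the Gaussian budget to $O(\sqrt\kappa\log d)$. It remains open whether $\widetilde O(d)$ queries suffice for normalized well-conditioned potentials.

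## A Proofs for Section 3

### A.1 Exactness: Proof of Lemma 3.2

Let $\pi$ have density $f$, and let $\pi_S$ be its restriction to $S$, without renormalization. Let $\mathcal B$ be the event that no seed lies in $G$, so that $\mathbb P(\mathcal B)=\beta$. Outside $\mathcal B$, the map $\mathbf F$ is constant on $S$. Writing $\mathbf F_\#$ for the pushforward, invariance gives
$$\pi_S=\beta\,\mathbb E[\mathbf F_\#\pi_S\mid\mathcal B]+(1-\beta)\,\pi(S)\,\mathrm{Law}\big(\mathbf F(z_*)\mid\mathcal B^c\big).\tag{5}$$

Since $f\le\nu$ outside $S$, the first branch contributes $\pi_{S^c}$. Since $\beta f\le\nu$ on $S$, the second branch selects $Y$ with measure $\beta\pi_S$. It therefore contributes the first term of (5).

The third branch is taken with probability
$$1-\pi(S^c)-\beta\pi(S)=(1-\beta)\pi(S),$$
where we used $\int f=1$. It therefore contributes the second term of (5). The three contributions sum to $\pi$. Every run evaluates $f$ once and $\mathbf F$ at most once. ∎

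### A.2 Leapfrog Estimates: Proof of Lemma 3.3

In this proof, $z_0=z,\dots,z_m=z'$ denote the intermediate positions. Put $c_0=1/2$ and $c_i=1$ for $i\ge1$. Then
$$z_{j+1}-z_j=hp-h^2\sum_{i\le j}c_i\nabla U(z_i).\tag{6}$$

**(i)** Take a second trajectory $(y_j)$ with the same initial momentum. Define
$$\delta_j=z_j-y_j,\quad g_j=\nabla U(z_j)-\nabla U(y_j),\quad v_j=\delta_{j+1}-\delta_j,\quad I_j=h^2\sum_{i\le j}c_i\langle g_i,\delta_i\rangle.$$
Strong convexity and co-coercivity give $\langle g_i,\delta_i\rangle\ge\max\{\alpha|\delta_i|^2,|g_i|^2/L\}$. In particular, $I_j$ is nonnegative and nondecreasing.

By (6), $v_j=-h^2\sum_{i\le j}c_ig_i$. Cauchy–Schwarz then gives $|v_j|^2\le Lh^2(j+\frac12)I_j$. Induction on $j$ gives $\langle\delta_j,v_j\rangle=\sum_{i<j}|v_i|^2-I_j$. Hence, for $j<m$,
$$|\delta_{j+1}|^2-|\delta_j|^2\le2\sum_{i\le j}|v_i|^2-2I_j\le\big(Lh^2(j+1)^2-2\big)I_j\le-I_j.$$
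So $|\delta_j|$ is nonincreasing, and therefore $I_j\ge\alpha h^2(j+\frac12)|\delta_m|^2$. Summing over $j<m$ gives
$$(1+\alpha t^2/2)\,|\delta_m|^2\le|\delta_0|^2.$$
Finally, $(1+\alpha t^2/2)^{-1/2}\le1-\alpha t^2/5$ because $\alpha t^2\le1/2$.

**(ii)** Summing (6) gives $z_j=z+jhp-h^2\sum_{i<j}c_i(j-i)\nabla U(z_i)$, and $\sum_{i<j}c_i(j-i)=j^2/2$. Let $\varrho=\max_j|z_j-z|$. Then
$$\varrho\le t|p|+\tfrac{t^2}2\big(|\nabla U(z)|+L\varrho\big).$$
Since $Lt^2\le1/2$, this yields $\varrho\le\frac43t|p|+\frac23t^2|\nabla U(z)|\le2tw$. The same formula gives
$$\big|z'-z-tp+\tfrac{t^2}2\nabla U(z)\big|\le\tfrac{t^2}2L\varrho\le\varrho/4,$$
which proves (ii).

**(iii)** Put $a_j=\nabla U(z_j)$. The bound on $\varrho$ gives $t|a_j|\le\frac23|p|+\frac43t|\nabla U(z)|$. Hence $t|a_j|\le\frac43w$, and (6) gives $|z_{j+1}-z_j|\le\frac53hw$.

The momenta before and after step $j$ are $(z_{j+1}-z_j)/h+\frac h2a_j$ and $(z_{j+1}-z_j)/h-\frac h2a_{j+1}$. The energy therefore changes in that step by
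$$\Big[U(z_{j+1})-U(z_j)-\tfrac12\langle a_j+a_{j+1},z_{j+1}-z_j\rangle\Big]+\tfrac{h^2}8\big(|a_{j+1}|^2-|a_j|^2\big).$$
The bracket is at most $\frac L2|z_{j+1}-z_j|^2$ in absolute value, and the last term telescopes. So the total change has absolute value at most $\frac{25}{36}w^2/m+\frac29w^2/m^2\le w^2/m$. ∎

### A.3 Merging: Proof of Lemma 3.4

Let $Q=[-\ell/2,\ell/2)^n$. Draw $v$ uniformly from $Q$ and $u$ uniformly from $[0,1]$, independently of $\omega$. Given $y=F'_\omega(z)$, let $y'$ be the unique point of the lattice $z_\omega+v+\ell\mathbb Z^n$ in $y+Q$. Return $y'$ if $y'\in S$ and $u\le e^{W(y)-W(y')}$. Otherwise return $y$.

Conditionally on $\omega$ and $y$, the point $y'$ is uniform on $y+Q$. So this step applies a random-walk Metropolis kernel that does not depend on $\omega$. The composition therefore preserves $e^{-W}\mathbf 1_S$. It requires two evaluations of $F'_\omega$ and $O(1)$ further queries.

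Let $G=G'\cap\{\|v\|_\infty<\ell/2-\Delta\}\cap\{u\le1/e\}$. This event does not depend on the oracle, and
$$\mathbb P(G)=\mathbb P(G')\Big(1-\frac1{2n}\Big)^ne^{-1}\ge\frac{\mathbb P(G')}{2e}.$$
On $G$, every $y\in F'_\omega(S)$ proposes the same point $z_\omega+v$. Both $y$ and this point lie in the ball where $W$ varies by at most $1$. So every proposal is accepted, and the map is constant. ∎

## B Proofs for Section 5

### B.1 Eigenvalue Deletion: Proof of Lemma 5.3

There are finitely many tuples $J$, so we may argue by linear duality. Let $(\alpha_J)$ be real weights such that $\sum_J\alpha_JP(\zeta^{j_1},\dots,\zeta^{j_k})=0$ for every polynomial $P$ of degree at most $2q$ in each variable. Put $\sigma=\sum_J\alpha_J\mathrm{Law}(H_J)$. It suffices to show that the expectation of $\psi$ integrates to zero against $\sigma$.

**Low-rank modes vanish.** Let $Y$ be a Hermitian matrix of rank at most $2q$. For Haar $U\in\mathrm U(n)$ and diagonal $D$, the character expansion [Jam64, Mac95] states that
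$$\mathbb E\big(\operatorname{tr}UDU^*Y\big)^l=\sum_{\mu\vdash l}f^\mu\,\frac{s_\mu(D)\,s_\mu(Y)}{s_\mu(I_n)}.$$
Here $\mu$ ranges over partitions with at most $n$ parts, $s_\mu$ is the Schur polynomial, and $f^\mu$ counts standard tableaux. Moreover, $s_\mu(Y)=0$ if $\mu$ has more than $2q$ parts.

For every other $\mu$, the Jacobi–Trudi identity writes $s_\mu(D)$ as a determinant of order at most $2q$ in the complete symmetric polynomials $h_l(D)$. For the spectrum of $H_J$, these satisfy
$$\sum_lh_l(D)y^l=\frac{\prod_{i=1}^k(1-\lambda_{j_i}y)}{\prod_{|j|\le K}(1-\lambda_jy)}.$$
So each $h_l(D)$ is affine in each deleted eigenvalue, and $s_\mu(D)$ has degree at most $2q$ in each. Hence $\int(\operatorname{tr}HY)^l\,d\sigma(H)=0$ for all $l$. Since $\sigma$ has compact support, it follows that $\int e^{i\operatorname{tr}HY}d\sigma(H)=0$.

**Nonadaptive queries.** Let $X,X'\in\mathbb C^{n\times q}$. Then $\operatorname{Re}\operatorname{tr}(X'^*HX)=\operatorname{tr}(HY)$ for $Y=(XX'^*+X'X^*)/2$, which has rank at most $2q$. By Fourier uniqueness, for every fixed $X$ the pushforward of $\sigma$ under $H\mapsto HX$ is zero.

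**Adaptive queries.** One query to $H\oplus I$ is simulated by one query to $H$. Fix the seed. The algorithm then consists of Borel query maps $x_i(y_1,\dots,y_{i-1})$, where $y_i=Hx_i$. The test becomes a bounded Borel function $g(y_1,\dots,y_q)$.

First suppose that these maps are continuous. Add independent Gaussian noise, with density $\phi_\tau$ and scale $\tau$, to every answer. The expected value of the test becomes
$$\int g(y)\prod_{i=1}^q\phi_\tau\big(y_i-Hx_i(y_1,\dots,y_{i-1})\big)\,dy.$$
For each fixed $y$, the integrand is a bounded function of $HX$ for a fixed $n\times q$ matrix $X$. By Fubini's theorem, the displayed expression integrates to zero against $\sigma$. Letting $\tau\to0$ and using dominated convergence gives the noiseless claim.

For Borel maps, use the theorems of Lusin and Tietze. They give continuous query maps, and a continuous test with the same bound, that agree with the originals outside a set of transcripts of arbitrarily small measure under $|\sigma|$. Outside that set, the two runs coincide by induction on $i$. The claim therefore holds for Borel maps as well. Averaging over the seed completes the proof. ∎
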